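\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}[1]{\textup{(E$_{#1}$)}}
\newcommand{\cA}[1]{\textup{(A$_{#1}$)}}
\newcommand{\cM}[1]{\textup{(M$_{#1}$)}}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\p{\varrho}
\def\th{\theta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}

\title{Asymptotic expansions for infinite products with exponents of both signs}
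\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridges, Brindle, Bringmann, and Franke proved an asymptotic expansion for the coefficients of $\prod_m(1-q^m)^{-f(m)}$ and asked whether their hypothesis $f\ge0$ can be weakened. We answer this for real $f$ with $\sum_{m\le x}|f(m)|\ll x^\a$. An expansion of order $R$ forces a radial expansion of the product and a minor arc bound of order $R$. The converse holds with a minor arc bound of order $R+1+\frac\a6$, and this is optimal for $\a\le\frac12$. There is no loss if $f$ is eventually nonnegative or satisfies a qualitative Weyl estimate. In particular, we find the optimal form of the arithmetic hypothesis in their theorem. We also prove sharp criteria that allow negative exponents in arbitrary positions, and a general formula for the case of several dominant singularities.
\end{abstract}

\maketitle

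\section{Introduction and statement of results}

\subsection{The Circle Method for infinite products}

For $f:\N\to\R$ of polynomial growth and $q=e^{-z}$ with $\re z>0$, put
\[
G_f(z):=\sum_{n\ge0}p_f(n)q^n=\prod_{m\ge1}\frac1{(1-q^m)^{f(m)}},\qquad L_f(s):=\sum_{m\ge1}\frac{f(m)}{m^s}.
\]
Hardy and Ramanujan \cite{HR} found the asymptotics of $p_f(n)$ for $f=1$ by integrating over a circle close to $|q|=1$. If $f\ge0$, then one expects a short major arc around $q=1$ to give the main term. Meinardus \cite{Me} proved this when $L_f$ has one positive pole, under an analytic hypothesis on the minor arcs. That hypothesis was weakened in \cite{GSE}, and several poles were admitted in \cite{GS}. For indicator functions, Debruyne and Tenenbaum \cite{DT} replaced it by an arithmetic condition.

Bridges, Brindle, Bringmann, and Franke \cite{BBBF} extended the last result to $f:\N\to\N_0$ with the following properties, where $\a>0$ is the largest pole of $L_f$.
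\begin{enumerate}[label=(P\arabic*)]
\item For each prime $p$, at least $L>\frac\a2$ elements of the support of $f$ are prime to $p$.
\item $L_f$ continues meromorphically to $\re s\ge-R$, without poles on the boundary, and the poles of $\Gamma(s)\zeta(s+1)L_f(s)$ are real and simple, apart from a possible double pole at $0$.
\item $L_f(s)\ll e^{a|\im s|}$ as $|\im s|\to\infty$ in vertical strips, for some $a<\frac\pi2$.
\end{enumerate}
Their main result \cite[Theorem 1.4]{BBBF} is an expansion
\begin{equation}\label{eq:BBBF}
p_f(n)=\frac C{n^b}\exp\Bigg(A_1n^{\frac\a{\a+1}}+\sum_{j=2}^MA_jn^{\a_j}\Bigg)\Bigg(1+\sum_{j=2}^N\frac{B_j}{n^{\beta_j}}+O\Big(n^{-\frac{\min\{L-\a/2,\,R\}}{\a+1}}\Big)\Bigg).
\end{equation}
Recently Onggarbay and Yeliussizov \cite{OY} obtained the main term for real $f\ge0$ and for multiple or non-real poles, under a weighted form of (P1).

\subsection{Exponents of both signs}

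All of these theorems require $f\ge0$. Problem (2) in \cite[Section 6]{BBBF} asks whether this can be weakened, with eventual positivity of $p_f(n)$ as the intended application. Individual products were treated by Chern \cite{Ch}, Ciolan \cite{Ci}, and Craig \cite{Cr}, among others. As noted in \cite{BBBF}, the general formula of Todt \cite{To} assumes that the coefficients are nondecreasing. Our first theorem needs no information about $L_f$ or about the arithmetic of the set where $f<0$.

\begin{thm}\label{T:signs}
Let $f:\N\to\R$ satisfy $f\le1$ and $\liminf_{x\to\infty}\frac1x\sum_{m\le x}f(m)>\frac12$. Then $p_f(n)>0$ for all large $n$. More precisely, with $\Phi_f:=\log G_f$ and $\p\to0^+$ defined by $-\Phi_f'(\p)=n$,
\[
p_f(n)\sim\frac{e^{n\p}G_f(\p)}{\sqrt{2\pi\Phi_f''(\p)}}.
\]
If $f(m)=-1$ for $m\equiv1\pmod4$ and $f(m)=1$ otherwise, then $p_f(n)$ changes sign infinitely often.
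\end{thm}

Thus one may invert any set of factors of upper density less than $\frac14$ in Euler's product for the partition function without losing eventual positivity, and $\frac14$ is optimal.

\subsection{Statement of results}

Fix $\a>0$. We call $f:\N\to\R$ a \emph{weight} (of order $\a$) if $\sum_{m\le x}|f(m)|\ll x^\a$. A \emph{log-power sum} is a finite linear combination of functions $x^\gamma(\log x)^k$ with $\gamma\in\C$ and $k\in\N_0$. It has \emph{leading term} $ax^\l$ if all other terms have $\re\gamma<\l$. It is \emph{real} if it is real for $x>0$. It is \emph{pure} if all exponents are real and the only logarithmic term is a multiple of $\log x$. For $R>0$ we consider three properties, in which $n\to\infty$ and $\p\to0^+$.
\begin{itemize}[leftmargin=3.5em]
\item[\cE R] $p_f(n)=e^{Q(n)}\big(1+O(n^{-\frac R{\a+1}})\big)$ for a real log-power sum $Q$ with leading term $Ax^{\frac\a{\a+1}}$, $A>0$.
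\item[\cA R] $\Phi_f(\p)=P(\frac1\p)+O(\p^R)$ for a real log-power sum $P$ with leading term $\frac c\a x^\a$, $c>0$.
\item[\cM R] $|G_f(\p+it)|\ll\p^RG_f(\p)$ uniformly for $\p\le|t|\le\pi$.
\end{itemize}
For pure $Q$, \cE R is an expansion of the shape \eqref{eq:BBBF}. In \cA R we write $c=\omega\Gamma(\a+1)\zeta(\a+1)$. If $f\ge0$ satisfies (P2) and (P3), then \cA R holds with $P$ pure and $\omega=\operatorname{Res}_{s=\a}L_f(s)$ by \cite[Lemma 3.2]{BBBF}. Such an $f$ is a weight, because $\sum_{m\le x}f(m)\le e\,\Phi_f(\frac1x)$.

For $\th\in\T:=\R/2\pi\Z$ put $s_f(x,\th):=x^{-\a}\sum_{m\le x}f(m)e^{-im\th}$. We call a weight \emph{tame} if it has the following two properties.
\begin{enumerate}[label=(T\arabic*)]
\item The limit $\omega_f(\th):=\lim_{x\to\infty}\a s_f(x,\th)$ exists for every $\th$.
\item For each $\e>0$ there are $K>0$ and a finite set $\Theta\ni0$ such that $|s_f(x,\th)|\le\e$ whenever $\dist(\th,\Theta)\ge\frac Kx$.
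\end{enumerate}
Values of a polynomial counted with periodic signs are an example (Subsection \ref{ss:poly}). For tame $f$ set
\[
c_f(\th):=\Gamma(\a+1)\sum_{j\ge1}\frac{\omega_f(j\th)}{j^{\a+1}},\qquad \k_f(\th):=\max\Big\{0,\re\Big(c_f(\th)^{\frac1{\a+1}}\Big)\Big\},\qquad \k_f^*:=\max_{\th}\k_f(\th).
\]

Our main theorem is the following.

\begin{thm}\label{T:main}
Let $f$ be a weight and $R>0$.
\begin{enumerate}
\item \cE R implies \cA R and \cM R.
\item \cA R and \cM{R+1+\a/6} imply \cE R.
\item If $f$ is eventually nonnegative or tame, then \cE R holds if and only if \cA R and \cM R do.
\item The number $1+\frac\a6$ in \textup{(2)} cannot be lowered if $\a\le\frac12$. For no $\a$ can it be replaced by a number less than $1$.
\end{enumerate}
In \textup{(1)--(3)} we have $A=(1+\frac1\a)c^{\frac1{\a+1}}$, and if one of $P$ and $Q$ is pure, then the other can be chosen pure.
\end{thm}

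In particular, for any weight, \cE R holds for all $R$ if and only if \cA R and \cM R do. The next theorem replaces \cM R by conditions on $f$. For $d\in\N$ and $h\ge0$ put
\[
L_d:=\sum_{d\nmid m}f(m),\qquad \ell_d(x):=\sum_{m\le x,\ d\nmid m}f(m)\log\frac xm,\qquad D(h):=\limsup_{x\to\infty}\frac\a{x^\a}\sum_{m\le x}h(m).
\]

\begin{thm}\label{T:crit}
Let $f$ be a weight satisfying \cA R.
\begin{enumerate}
\item Let $f$ be eventually nonnegative. Then \cE R holds if and only if $\ell_d(x)\ge R\log x-O_d(1)$ for every $d\ge2$. For integer-valued $f$, this says that $L_d\ge R$ for every $d\ge2$.
\item \cE R holds if there is a tame weight $g$ with
\begin{equation}\label{eq:gap}
(2-2^{-\a})\Gamma(\a+1)\zeta(\a+1)\,D\big((g-f)_+\big)<c_g(0)-\max_{\th\ne0}\k_g(\th)^{\a+1}.
\end{equation}
\item \cE R holds if $D((\l m^{\a-1}-f(m))_+)<\frac\l2$ for some $\l>0$, and in particular if
\[
\limsup_{m\to\infty}\frac{f(m)}{m^{\a-1}}<2\omega.
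\]
Equality cannot be allowed in either condition.
\item Let $f$ be tame. If $\k_f(\th)<\k_f(0)$ for all $\th\ne0$, then \cE R holds. If $\k_f(\th)>\k_f(0)$ for some $\th$, then $p_f(n)$ changes sign infinitely often.
\end{enumerate}
\end{thm}

Finally we allow other points of the unit circle to contribute. For $\th\in\T$ and $\re\xi>0$, the analogue of \cA R is
\begin{equation}\label{eq:ray}
\Phi_f(z+i\th)=P\left(\tfrac1z\right)+O\left(|z|^R\right)\qquad(z\to0,\ z\in\xi\R^+),
\end{equation}
where $P$ is a log-power sum with leading term $\frac1\a\xi^{\a+1}x^\a$. If $f$ is tame and $\k_f^*>0$, then we call $(\th,\xi)$ \emph{dominant} if $\xi^{\a+1}=c_f(\th)$ and $\re\xi=\k_f^*$.

\begin{thm}\label{T:several}
Let $f$ be a weight, and assume one of the following.
\begin{enumerate}
\item $f$ is integer-valued, eventually nonnegative, and satisfies \cA R, and $\mathcal D$ is the set of pairs $(\th,c^{\frac1{\a+1}})$ such that $\th$ has finite order $d$ with $L_d<R$.
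\item $f$ is tame, $\k_f^*>0$, $\mathcal D$ is the set of dominant pairs, and each of them satisfies \eqref{eq:ray}.
\end{enumerate}
Then $\mathcal D$ is finite, and there are log-power sums $Q_{\th,\xi}$ with leading terms $(1+\frac1\a)\xi x^{\frac\a{\a+1}}$ such that
\[
p_f(n)=\sum_{(\th,\xi)\in\mathcal D}e^{in\th+Q_{\th,\xi}(n)}\left(1+O\left(n^{-\frac R{\a+1}}\right)\right).
\]
In case \textup{(1)}, the term of a point of order $d$ has modulus $\asymp n^{-\frac{L_d}{\a+1}}$ times that of $\th=0$.
\end{thm}

\begin{rems}\
\begin{enumerate}
\item Let $f:\N\to\N_0$ satisfy (P2) and (P3), and put $L^*:=\min_pL_p$. Under (P1) we have $L^*\ge L$. By Theorem \ref{T:crit}~(1), \eqref{eq:BBBF} holds with $L^*$ in place of $L-\frac\a2$ as soon as the support of $f$ has greatest common divisor $1$. For no such $f$ does \cE{S} hold with $S>L^*$. Theorem \ref{T:several}~(1) reaches the error $O(n^{-\frac R{\a+1}})$ without any arithmetic hypothesis.
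\item Property \cA R concerns real $\p$ only, and it permits finitely many multiple or non-real poles to the left of $\a$. A multiple pole at $\a$, as in \cite{OY}, changes the leading term and is not considered here.
\item Sufficient conditions like \cM R go back to Roth and Szekeres \cite{RS} and to Meinardus. The number of parts prime to $p$ is the quantity that governs the differences of $p_f$ in the theorem of Bateman and Erd\H os \cite{BE}. The use of small parts in Lemma \ref{L:nonneg} follows \cite{DT}, and quantities like $\k_f$ select the major arcs in the work of Parry \cite{Pa}. The trivial estimate gives Theorem \ref{T:main}~(2) with $1+\frac\a2$; the improvement to $1+\frac\a6$ comes from the boundary Schwarz lemma of Burns and Krantz \cite{BK}.
\end{enumerate}
\end{rems}

Section \ref{S:pre} contains the analytic tools, and Section \ref{S:arcs} the estimates on the arcs. In Section \ref{S:proofs} we prove Theorems \ref{T:main}, \ref{T:crit}, and \ref{T:several}. Section \ref{S:ex} gives the proof of Theorem \ref{T:signs} and two examples, and Section \ref{S:open} lists what remains open.

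\section*{Notation}

Powers and logarithms are principal, and $y_+:=\max\{y,0\}$. Estimates involving $\p$ are for $\p>0$ sufficiently small. We use
\[
\Phi_f(z)=\sum_{m,j\ge1}\frac{f(m)}je^{-jmz},\qquad \Delta_f(\p,t):=\log\frac{G_f(\p)}{|G_f(\p+it)|}.
\]

\section{Preliminaries}\label{S:pre}

\subsection{Tools from complex analysis}

The first lemma lets us leave a ray with almost no loss.

\begin{lem}\label{L:PL}
Let $E$ be holomorphic and $O(|z|^{-\a})$ on the sector $0<|z|\le1$, $|\arg z-\vartheta|\le\tau$. If $E(z)\ll|z|^R$ for $\arg z=\vartheta$, then $E(z)\ll|z|^{R-K|\arg z-\vartheta|}$ on the sector, where $K:=\frac{R+\a}\tau$.
\end{lem}

\begin{proof}
With $w=x+iy$, the function $E(e^{i\vartheta-w})\exp(Rw+\frac i2Kw^2)$ has modulus $|E|e^{Rx-Kxy}$. It is bounded on the boundary of the half-strip $x\ge0$, $0\le y\le\tau$, and grows at most exponentially inside. By the Phragm\'en--Lindel\"of principle it is bounded. The case $y\le0$ is symmetric.
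\end{proof}

The second is a special case of the theorem of Burns and Krantz \cite{BK}. We include the short proof.

\begin{lem}\label{L:BK}
Let $V$ be holomorphic with $\re V\ge0$ on the closed right half-plane. If $V(w)=cw+O(w^4)$ at $0$ with $c>0$, then $V(w)=cw$.
\end{lem}

\begin{proof}
The function $U(w):=\frac1{V(w)}-\frac1{cw}$ is holomorphic on the open half-plane and at $0$, where it is $O(w^2)$. Since $\re U\ge-\re\frac1{cw}$, we have $\liminf\re U\ge0$ at every boundary point, including $\infty$. Hence $\re U\ge0$ on the half-plane. This is incompatible with a zero of finite order at least $2$ at $0$, so $U=0$.
\end{proof}

\subsection{Asymptotic expansions}

\begin{lem}\label{L:Laplace}
Let $\phi,\psi_1,\dots,\psi_N$ be holomorphic at $0$, with $\phi(0)\ne0$, $\phi'(0)=0$, and $\re\phi''(0)<0$. Let $u_l(X):=X^{-\gamma_l}(\log X)^{k_l}$ with $\re\gamma_l>0$ and $k_l\in\N_0$, and put $F_X:=X(\phi+\sum_lu_l(X)\psi_l)$. For small fixed $\d,\e>0$ and $X\to\infty$, the function $F_X$ has a unique critical point $s_X$ near $0$, we have $s_X\ll X^{-\e}$, and
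\begin{equation}\label{eq:gauss}
\re\big(F_X(s_X+v)-F_X(s_X)\big)\le-\e Xv^2\qquad(-\d\le v\le\d).
\end{equation}
For each $J\in\N$ there is a log-power sum $T$ with leading term $\phi(0)x$ such that
\[
\int_{-\d}^\d e^{F_X(s_X+v)}dv=e^{T(X)}\left(1+O\left(X^{-J}\right)\right)\sim e^{F_X(s_X)}\sqrt{\frac{2\pi}{-X\phi''(0)}}.
\]
If all $\gamma_l$ are real and all $k_l=0$, then $T$ is pure. If $F_X$ is real on the real or on the imaginary axis, then $s_X$ lies on that axis and $T$ can be chosen real.
\end{lem}

\begin{proof}
For $u\in\C^N$ near $0$, the function $\phi_u:=\phi+\sum_lu_l\psi_l$ has a unique critical point $s(u)$ near $0$. It is holomorphic in $u$, and $s(0)=0$. Taylor's formula gives \eqref{eq:gauss}. By Laplace's method, uniformly in $u$,
\[
\int_{-\d}^\d e^{X\phi_u(s(u)+v)}dv=e^{X\phi_u(s(u))}\sqrt{\frac{2\pi}{-X\phi_u''(s(u))}}\Bigg(1+\sum_{1\le j<J}\frac{b_j(u)}{X^j}+O\left(X^{-J}\right)\Bigg).
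\]
The $b_j$ are polynomials in $1/\phi_u''(s(u))$ and the derivatives of $\phi_u$ at $s(u)$, so they are holomorphic. A logarithm of the integral is therefore $X\,\Xi(u,\frac1X)-\frac12\log X+O(X^{-J})$, where $\Xi$ is holomorphic at the origin with value $\phi(0)$. To obtain $T$, insert $u=u(X)$ into a Taylor polynomial of $\Xi$ of high degree. In the last assertion, reflection in the axis fixes $s_X$ and shows that the integral is real. It is then positive, so we may replace $T$ by its real part.
\end{proof}

\subsection{The generating function}

From now on $f$ is a weight. For $\re w>0$, partial summation gives
\begin{equation}\label{eq:abel}
\p^\a\Phi_f(\p w+i\th)=w\sum_{j\ge1}\frac1{j^{\a+1}}\int_0^\infty s_f\left(\frac y{j\p},j\th\right)y^\a e^{-yw}dy.
\end{equation}
Applying this to $|f|$, we get, on the whole right half-plane,
\begin{equation}\label{eq:triv}
|\Phi_f(z)|\le\Phi_{|f|}(\re z)\ll(\re z)^{-\a}.
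\end{equation}
From the product we have
\begin{equation}\label{eq:Delta}
\Delta_f(\p,t)=\sum_{m\ge1}f(m)w_m,\qquad 0\le w_m:=\frac12\log\left(1+\frac{\sin^2(mt/2)}{\sinh^2(m\p/2)}\right)\le\log\coth\frac{m\p}2.
\end{equation}
If $p_f(n)$ changes sign only finitely often, then the triangle inequality gives
\begin{equation}\label{eq:sign}
|G_f(\p+it)|\le G_f(\p)+O(1).
\end{equation}
Several lemmas need only the following consequence of \cA R:
\begin{equation}\label{eq:first}
\lim_{\p\to0^+}\p^\a\Phi_f(\p)=\frac c\a,\qquad c=\omega\Gamma(\a+1)\zeta(\a+1)>0.
\end{equation}

\begin{lem}\label{L:first}
Assume \eqref{eq:first}.
\begin{enumerate}
\item Let $K>0$. As $\p\to0^+$, uniformly for $|v|\le K$,
\[
\p^\a\Delta_f(\p,v\p)=\frac c\a\left(1-\re(1+iv)^{-\a}\right)+o(1)v^2\gg_Kv^2.
\]
In particular, $\int_{-\p}^\p|G_f(\p+it)|dt\ll\p^{1+\frac\a2}G_f(\p)$.
\item If $f\ge0$, then $\sum_{m\le x}f(m)\sim\frac\omega\a x^\a$.
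\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:triv} and Vitali's theorem, $\p^\a\Phi_f(\p w)\to\frac c\a w^{-\a}$ locally uniformly on $\re w>0$, together with all derivatives. The two functions of $v$ being compared are even and vanish at $0$, so the convergence of their second derivatives gives the claim.

(2) M\"obius inversion and \eqref{eq:triv} give $\sum_mf(m)e^{-m\p}=\sum_j\frac{\mu(j)}j\Phi_f(j\p)\sim\omega\Gamma(\a)\p^{-\a}$. Now apply Karamata's Tauberian theorem.
\end{proof}

\section{Minor and major arcs}\label{S:arcs}

We start from Cauchy's formula
\begin{equation}\label{eq:Cauchy}
p_f(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{n(\p+it)}G_f(\p+it)dt.
\end{equation}

\subsection{The minor arcs}

We first show that there is always some cancellation on the minor arcs.

\begin{lem}\label{L:general}
Assume \eqref{eq:first} and \cM S for some $S>0$. If $n\to\infty$ and $n\p^{\a+1}\to c$, then
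\[
\int_{\p\le|t|\le\pi}G_f(\p+it)e^{int}dt\ll\p^{S+\frac\a3}G_f(\p).
\]
\end{lem}

\begin{proof}
Put $X:=\p^{-\a}$, and let $B\asymp\p^SG_f(\p)$ be the upper bound in \cM S. Cut the range into $O(\frac1\p)$ arcs $[\th,\th+\ell\p]$ with $\ell\le1$. The contribution of such an arc has modulus
\[
\p B\left|\int_0^\ell e^{X\phi_n(v)}dv\right|,\qquad\phi_n(v):=\frac{\Phi_f(\p(1+iv)+i\th)+in\p v-\log B}X,
\]
and $\re\phi_n\le0$ on $[0,\ell]$. It suffices to show that the last integral is $O(X^{-\frac13})$, uniformly.

Suppose that its modulus times $X^{\frac13}$ tends to infinity along a sequence of $n$ and of arcs. By \eqref{eq:triv} and Montel's theorem we may assume that $X^{-1}\Phi_f(\p w+i\th)\to W(w)$ locally uniformly on $\re w>0$, where $W$ is bounded on $\re w\ge1$. By \cM S and Lemma \ref{L:first}~(1), $\re W\le\frac c\a$ on $\re w=1$, and hence on $\re w\ge1$. Moreover $\phi_n(v)\to\phi(v):=W(1+iv)+icv-\frac c\a$. By compactness we reach a contradiction if we prove the bound $O(X^{-\frac13})$ for all subintervals of $[0,\ell]$ in a small neighborhood of a given $v_0\in[0,1]$.

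This is clear if $\re\phi(v_0)<0$, so let $\re\phi(v_0)=0$. Then $V(w):=W(1+iv_0)-W(1+iv_0+w)$ is bounded and has nonnegative real part for $\re w\ge0$. If $\phi'$ vanished to order at least $3$ at $v_0$, then $V(w)=cw+O(w^4)$, and Lemma \ref{L:BK} would make $V$ unbounded. So the order $k$ of $\phi'$ at $v_0$ is at most $2$. By Hurwitz's theorem, $\phi_n'(v)=U_n(v)\prod_{l=1}^k(v-a_{l,n})$ on a fixed disk around $v_0$, with $U_n$, $1/U_n$, and $U_n'$ uniformly bounded.

Let $\eta(v)$ be the minimum of $1$ and the numbers $|v-\re a_{l,n}|$. The set where $\eta\le X^{-\frac13}$ contributes $O(X^{-\frac13})$. The rest consists of at most three intervals, on which $|\phi_n'|\gg\eta^2$ and $|\phi_n''/\phi_n'|\ll\eta^{-1}$. On each of them,
\begin{equation}\label{eq:parts}
\int e^{X\phi_n}=\left[\frac{e^{X\phi_n}}{X\phi_n'}\right]+\int\frac{\phi_n''e^{X\phi_n}}{X\phi_n'^2}\ll\frac1X\left(X^{\frac23}+\int_{X^{-1/3}}^\infty\frac{d\eta}{\eta^3}\right)\ll X^{-\frac13}.
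\end{equation}
This proves the lemma.
\end{proof}

For eventually nonnegative weights, only finitely many short arcs matter.

\begin{lem}\label{L:nonneg}
Let $f$ be eventually nonnegative and assume \eqref{eq:first}.
\begin{enumerate}
\item For each $S>0$ there is a finite set $\Theta\ni0$, consisting of points of finite orders $d$ with $L_d<\infty$, such that $|G_f(\p+it)|\le\p^SG_f(\p)$ whenever $\dist(t,\Theta)\ge\p$.
\item Let $\th$ have order $d\ge2$, with $L_d<\infty$. For $z=\p+it$ with $|t|\le\p$, the quotient
\[
H_\th(z):=\frac{G_f(z+i\th)}{G_f(z)}=\prod_{d\nmid m}\left(\frac{1-e^{-mz}}{1-e^{-m(z+i\th)}}\right)^{f(m)}
\]
satisfies $\log|H_\th(z)|=-\ell_d(\frac1\p)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The finitely many negative terms in \eqref{eq:Delta} contribute at least $-B\log\frac1\p$, for a constant $B$. Fix $\th\in\T$. We show that, for some $\eta>0$, the positive terms of $\Delta_f(\p,\th+t)$ contribute at least $(S+B)\log\frac1\p$ for $|t|\le\eta$, where we also require $|t|\ge\p$ if $\sum_{m\th\ne0}f(m)<\infty$. The claim then follows from the compactness of $\T$.

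If $\sum_{m\th\ne0}f(m)=\infty$, choose finitely many $m$ with $m\th\ne0$ and $f(m)>0$, of total weight greater than $S+B$. If $\eta$ is small, then each has $w_m\ge\log\frac1\p-O(1)$, as required.

Otherwise Lemma \ref{L:first}~(2), applied to $f_+$, gives $\sum_{m\le x,\,m\th=0}f_+(m)\gg x^\a$ for large $x$. In particular $\th$ has a finite order $d$, and $L_d<\infty$. If $m\th=0$ and $m\le\frac1{|t|}\le\frac1\p$, then $w_m\ge\frac12\log(1+\frac{t^2}{4\p^2})$. So the positive terms contribute $\gg|t|^{-\a}\log(1+\frac{t^2}{4\p^2})$. This is $\gg\p^{-\frac\a2}$ for $\p\le|t|\le\sqrt\p$, and $\gg\eta^{-\a}\log\frac1\p$ for $\sqrt\p\le|t|\le\eta$. It remains to take $\eta$ small.

(2) Uniformly in $m$ with $d\nmid m$, we have $|1-e^{-mz}|\asymp\min\{1,m\p\}$ and $|1-e^{-m(z+i\th)}|\asymp_d1$. Also $\sum_{d\nmid m}|f(m)|<\infty$.
\end{proof}

We turn to tame weights.

\begin{lem}\label{L:tame}
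Let $g$ be tame.
\begin{enumerate}
\item For each $\th$, we have $\p^\a\Phi_g(\p w+i\th)\to\frac1\a c_g(\th)w^{-\a}$ locally uniformly on $\re w>0$.
\item For each $\e>0$ there are $K>0$ and a finite set $\Theta\ni0$ such that $|\Phi_g(\p+it)|\le\e\p^{-\a}$ whenever $\dist(t,\Theta)\ge K\p$. In particular, $|c_g(\th)|\le\a\e$ for $\th\notin\Theta$.
\item The function $u(v):=\re(c_g(\th)(1+iv)^{-\a})$ on $\R$ has supremum $\k_g(\th)^{\a+1}$. If this is positive, then it is attained exactly at the points $v=\frac{\im\xi}{\re\xi}$ with $\xi^{\a+1}=c_g(\th)$ and $\re\xi=\k_g(\th)$, and $u''<0$ there.
\item Let $\k:=\k_g^*>0$. There are finitely many dominant pairs. For each $\d>0$ there is $\e>0$ such that $\re\Phi_g(\p+it)\le(\frac1\a\k^{\a+1}-\e)\p^{-\a}$ outside the arcs
\begin{equation}\label{eq:arcs}
\left|t-\th-\tfrac\p\k\im\xi\right|\le\d\p\qquad((\th,\xi)\text{ dominant}).
\end{equation}
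\end{enumerate}
\end{lem}

\begin{proof}
(1) Use (T1) and dominated convergence in \eqref{eq:abel}.

(2) Take $w=1$ in \eqref{eq:abel}. If $J$ is large, then the range where $j>J$ or $y<\frac1J$ contributes at most $\frac\e2$. Let $K'$ and $\Theta'$ be given by (T2) for a small $\e'$. Put $K:=JK'$, and let $\Theta$ be the set of $\th$ with $j\th\in\Theta'$ for some $j\le J$. In the remaining range,
\[
\frac y{j\p}\dist(jt,\Theta')\ge\frac y\p\dist(t,\Theta)\ge K',
\]
so this range contributes $O(\e')$.

(3) The function $u$ tends to $0$ at infinity. We have $u'(v)=0$ exactly if $\mu:=c_g(\th)(1+iv)^{-\a-1}$ is real, and then $u(v)=\mu$ and $u''(v)=-\frac{\a(\a+1)\mu}{1+v^2}$. Through $\xi=\mu^{\frac1{\a+1}}(1+iv)$, the critical points with $\mu>0$ correspond to the solutions of $\xi^{\a+1}=c_g(\th)$ with $\re\xi>0$. If there are any, then the principal root is one with largest real part.

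(4) This follows from (1)--(3).
\end{proof}

Since the $w_m$ are nonnegative and bounded independently of $t$, these bounds survive perturbations without any structure.

\begin{lem}\label{L:perturb}
If $g$ is tame and \eqref{eq:gap} holds, then there is $K>0$ such that $\Delta_f(\p,t)\gg\p^{-\a}$ for $K\p\le|t|\le\pi$. For $\l>0$ the weight $g(m)=\l m^{\a-1}$ is tame, and for it \eqref{eq:gap} reads $D((g-f)_+)<\frac\l2$.
\end{lem}

\begin{proof}
Let $h:=(g-f)_+$. Then $f\ge g-h$, so $\Delta_f\ge\Delta_g-\Delta_h$. By \eqref{eq:Delta} and partial summation,
\[
\a\p^\a\Delta_h(\p,t)\le\int_0^\infty\a s_h\left(\frac y\p,0\right)\frac{y^\a\,dy}{\sinh y}\le(2-2^{-\a})\Gamma(\a+1)\zeta(\a+1)D(h)+o(1).
\]
By Lemma \ref{L:tame}~(1)--(3), for each $\e>0$ there is $K$ such that
\[
\a\p^\a\Delta_g(\p,t)\ge c_g(0)-\max_{\th\ne0}\k_g(\th)^{\a+1}-\e\qquad(K\p\le|t|\le\pi).
\]
This proves the first claim.

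Now let $g(m)=\l m^{\a-1}$ and $0<|\th|\le\pi$. The terms $m\le\e x$ contribute $O(\e^\a)$ to $s_g(x,\th)$, and the others contribute $O_\e(\frac1{x|\th|})$ by partial summation. So $g$ is tame, with $\omega_g(0)=\l$ and $\omega_g(\th)=0$ otherwise. Hence $c_g(\th)=\l\Gamma(\a+1)\zeta(\a+1)d^{-\a-1}$ if $\th$ has order $d$, and $c_g(\th)=0$ if the order is infinite. The right-hand side of \eqref{eq:gap} is thus $\l(1-2^{-\a-1})\Gamma(\a+1)\zeta(\a+1)$.
\end{proof}

\subsection{The major arcs}

Put $r:=n^{-\frac1{\a+1}}$.

\begin{prop}\label{P:major}
Assume \eqref{eq:ray}. There is a log-power sum $Q$ with leading term $(1+\frac1\a)\xi x^{\frac\a{\a+1}}$ such that, for small fixed $\d>0$ and any sequence $\xi_n\to\xi$,
\[
\frac1{2\pi i}\int_{r(\xi_n-i\d)}^{r(\xi_n+i\d)}e^{nz}G_f(z+i\th)dz=e^{Q(n)}\left(1+O\left(r^R\right)\right)\sim\sqrt{\frac{z_n}{2\pi(\a+1)n}}\,e^{nz_n+P(1/z_n)}.
\]
Here $z_n\sim r\xi$ is a critical point of $nz+P(\frac1z)$. If $P$ is pure, then so is $Q$. If $P$ and $\xi$ are real, then so are $Q$ and $z_n$.
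\end{prop}

\begin{proof}
Let $X:=nr=r^{-\a}$ and $z=r(\xi+iv)$. Then $F_X(v):=nz+P(\frac1z)$ has the form required in Lemma \ref{L:Laplace}, with
\[
\phi(v)=\xi+iv+\frac{\xi^{\a+1}}{\a(\xi+iv)^\a},\qquad\phi(0)=\left(1+\frac1\a\right)\xi,\qquad\phi'(0)=0,\qquad\phi''(0)=-\frac{\a+1}\xi.
\]
If $P$ is pure, then the only logarithm of $X$ that occurs is an additive multiple of $\log X$, which we take out of the integral. Let $E(z):=\Phi_f(z+i\th)-P(\frac1z)$. By \eqref{eq:triv} and Lemma \ref{L:PL}, there is $K$ with $E(z)\ll r^{R-K|v|}$ for small complex $v$. We take $\d<\frac R{2K}$, so that $E$ is bounded on all paths below.

Move the path to $v\in s_X+[-\d,\d]$. The two connecting segments tend to $\pm\d$, where $\re\phi<\re\phi(0)$, so their contribution is exponentially smaller than the main term. Since $s_X\log r\to0$, we have $e^E-1\ll r^{R-K|v|}$ at the point $s_X+v$. By \eqref{eq:gauss}, omitting $e^E$ changes the integral over $v$ by
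\[
\ll r^R\big|e^{F_X(s_X)}\big|\int_\R e^{-\e Xv^2+K|v|\log\frac1r}dv\ll r^RX^{-\frac12}\big|e^{F_X(s_X)}\big|,
\]
because $(\log r)^2=o(X)$. Lemma \ref{L:Laplace} now gives all assertions, with $z_n:=r(\xi+is_X)$.
\end{proof}

\begin{cor}\label{C:reduce}
Assume \cA R, and let $\p:=z_n$ for $(\th,\xi)=(0,c^{\frac1{\a+1}})$. Then $e^{Q(n)}\asymp\p^{1+\frac\a2}e^{n\p}G_f(\p)$, and \cE R holds with this $Q$ provided that
\begin{equation}\label{eq:need}
\int_{\p\le|t|\le\pi}G_f(\p+it)e^{int}dt\ll\p^{R+1+\frac\a2}G_f(\p).
\end{equation}
\end{cor}

\begin{proof}
In \eqref{eq:Cauchy}, use Proposition \ref{P:major} with $\xi_n=\frac\p r$ for $|t|\le\d r$, and Lemma \ref{L:first}~(1) for $\d r\le|t|\le\p$.
\end{proof}

\subsection{From the coefficients to the generating function}

\begin{prop}\label{P:converse}
Assume \cE R. Then \cA R holds with $A=(1+\frac1\a)c^{\frac1{\a+1}}$, and $P$ is pure if $Q$ is. Moreover $p_f(n)e^{-n\p}=a(n)+b(n)$, where
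\[
\sum_n|b(n)|\ll\p^RG_f(\p),\qquad\max_n|b(n)|\ll\p^{R+1+\frac\a2}G_f(\p),
\]
and $\sum_na(n)e^{-int}\ll_S\p^SG_f(\p)$ for $\p\le|t|\le\pi$ and every $S>0$.
\end{prop}

\begin{proof}
Let $X:=\p^{-\a}$ and $N:=\p^{-\a-1}$. We apply Lemma \ref{L:Laplace} to $F_X(v):=Q(N(c+v))-X(c+v)$, treating a multiple of $\log X$ as before. Here $\phi(v)=A(c+v)^{\frac\a{\a+1}}-(c+v)$ is strictly concave on $[-c,\infty)$, with maximum $\frac c\a$ at $0$. Choose a smooth $\chi:\R\to[0,1]$, supported in $[-\d,\d]$ and equal to $1$ near $0$. Define
\[
a\big(N(c+s_X+v)\big):=\chi(v)e^{F_X(s_X+v)},\qquad I:=\int_\R a(x)dx.
\]
By the lemma, $I=e^{P(1/\p)}(1+O(\p^R))$ with $P$ as required, and $\max a\asymp\p^{1+\frac\a2}I$.

We have $F_X'(s_X+v)\ll X|v|$, and the higher derivatives are $O(X)$. With \eqref{eq:gauss} this gives $\int|a^{(j)}|\ll_j\p^{j(1+\frac\a2)}I$, so that $\int a(x)e^{-ixt}dx\ll_j(\p^{1+\frac\a2}/|t|)^jI$. Poisson summation yields $\sum_na(n)=I(1+O(\p^S))$ and $\sum_na(n)e^{-int}\ll\p^SI$ for $\p\le|t|\le\pi$.

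Where the cutoff equals $1$, \cE R gives $b(n)\ll\p^Ra(n)$. The other $n$ contribute $O(e^{-\e X}I)$ to $\sum_n|b(n)|$ for some $\e>0$, by the concavity of $\phi$ and since $p_f(n)\ll_\eta\exp((A+\eta)n^{\frac\a{\a+1}})$ for all $\eta>0$. Thus $G_f(\p)=I(1+O(\p^R))$, and all claims follow.
\end{proof}

\section{Proofs of Theorems \ref{T:main}, \ref{T:crit}, and \ref{T:several}}\label{S:proofs}

\subsection{The expansions}

\begin{proof}[Proof of Theorem \ref{T:main}~\textup{(1)--(3)} and Theorem \ref{T:crit}~\textup{(1)}]
Part (1) of Theorem \ref{T:main} follows from Proposition \ref{P:converse}. Part (2) follows from Corollary \ref{C:reduce} and Lemma \ref{L:general} with $S=R+1+\frac\a6$. The statements about $A$ and purity are contained in Propositions \ref{P:major} and \ref{P:converse}.

Let $f$ be eventually nonnegative and assume \cA R. If \cM R holds, then $\ell_d(x)\ge R\log x-O_d(1)$ for all $d\ge2$. Indeed, this follows from Lemma \ref{L:nonneg}~(2) if $L_d<\infty$, and otherwise $\ell_d(x)/\log x\to\infty$. Conversely, assume these inequalities, and apply Lemma \ref{L:nonneg}~(1) with $S=R+1+\frac\a2$. By Lemmas \ref{L:nonneg}~(2) and \ref{L:first}~(1), each $\th\in\Theta\setminus\{0\}$ satisfies
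\[
\int_{-\p}^\p|G_f(\p+it+i\th)|dt\ll\p^R\int_{-\p}^\p|G_f(\p+it)|dt\ll\p^{R+1+\frac\a2}G_f(\p).
\]
This gives \eqref{eq:need} and hence \cE R, which in turn implies \cM R. So the three conditions are equivalent.

Let $f$ be tame and assume \cA R and \cM R. Lemma \ref{L:tame}~(1) and (3) show that $\k_f^*=\k_f(0)=c^{\frac1{\a+1}}$. Outside the arcs \eqref{eq:arcs}, $|G_f(\p+it)|/G_f(\p)$ is therefore exponentially small. The only arc with $\th=0$ lies in $|t|<\p$. If $\d$ is small, then on each other arc $\partial_t^2\re\Phi_f(\p+it)\le-\e\p^{-\a-2}$ for some $\e>0$, again by Lemma \ref{L:tame}~(1) and (3). So the integral of $|G_f|$ over this arc is $\ll\p^{1+\frac\a2}$ times its maximum, and \cM R gives \eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}~\textup{(2)--(4)}]
(2) Lemmas \ref{L:perturb} and \ref{L:first}~(1) give \cM S for every $S$.

(3) The first condition is the special case of (2) computed in Lemma \ref{L:perturb}. Under the second condition, choose $\l\in(\omega,2\omega)$ larger than the upper limit. Then $h(m):=(\l m^{\a-1}-f(m))_+$ equals $\l m^{\a-1}-f(m)$ for large $m$, so Lemma \ref{L:first}~(2) gives $D(h)=\l-\omega<\frac\l2$. For the last claim, let $f(m)=2m^{\a-1}$ for even $m$ and $f(m)=0$ for odd $m$. Then $L_f(s)=2^{\a-s}\zeta(s-\a+1)$, so \cA R holds with $\omega=1$. Equality holds in both conditions, with $\l=2$, but $p_f(n)=0$ for odd $n$.

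(4) For the first claim take $g=f$ in (2). If $\k_f(\th)>\k_f(0)$, then \eqref{eq:sign} fails by Lemma \ref{L:tame}~(1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:several}]
(1) Let $\p$ and $Q$ be as in Corollary \ref{C:reduce}, and take $\Theta$ from Lemma \ref{L:nonneg} with $S=R+1+\frac\a2$. If $\th$ has order $d$ with $L_d<\infty$, then the product $H_\th$ is finite. Hence $\Phi_f(z+i\th)-\Phi_f(z)-L_d\log z$ is holomorphic at $0$. It follows that \eqref{eq:ray} holds with $\xi=c^{\frac1{\a+1}}$, and that $\th\in\Theta$ if $L_d<R$. In particular $\mathcal D$ is finite.

Apply Proposition \ref{P:major} to the arcs $|t-\th|\le\d r$, $\th\in\Theta$, in \eqref{eq:Cauchy}. By Lemmas \ref{L:nonneg} and \ref{L:first}~(1), the rest of the circle contributes $O(\p^Re^{Q(n)})$. For $|t|\le\p$ we have $H_\th(\p+it)=H_\th(\p)(1+O(\frac{|t|}\p))$. Lemma \ref{L:first}~(1) then shows that $e^{Q_{\th,\xi}(n)}\sim H_\th(\p)e^{Q(n)}$, and $|H_\th(\p)|\asymp\p^{L_d}$. The points with $L_d\ge R$ are thus absorbed by the error in the term $\th=0$.

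(2) Take $\p=\k_f^*r$ in \eqref{eq:Cauchy}, and apply Proposition \ref{P:major} with $\xi_n=\xi$ to the arcs \eqref{eq:arcs}. By Lemma \ref{L:tame}~(4), the rest of the circle contributes $O(\exp(((1+\frac1\a)\k_f^*-\e)n^{\frac\a{\a+1}}))$ for some $\e>0$. This is exponentially smaller than each term of the sum.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T:main}~\textup{(4)}]
The idea is to place almost $\frac1\p$ peaks of equal phase on the minor arcs. We use one of the profiles
\[
\text{(i) } W(s)=e^{-s},\ \beta=1,\ \nu=\tfrac12;\qquad\text{(ii) } W(s)=\tfrac13\left(4e^{-s}-e^{-2s}\right),\ \beta=\tfrac23,\ \nu=\tfrac13,
\]
the second only for $\a\le\frac12$. Let $S>0$ and $0<\e<1$ satisfy $S+4\e<R+1+\frac\a2-\a\nu$. It suffices to find a weight that satisfies \cA R and \cM S but not \cE R.

\emph{Step 1: the profile.} Let $M(\sigma):=\max_{v\in\R}\re W(\sigma+iv)$, so that $M(0)=1$. We claim that
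\begin{gather}
M(\sigma)<\left(1+\tfrac{\beta\sigma}\a\right)^{-\a}\qquad\left(\sigma>-\tfrac\a\beta,\ \sigma\ne0\right),\label{eq:W1}\\
\left|\int_{-\pi}^\pi e^{\l(W(iv)+i\beta v)}dv\right|\asymp\l^{-\nu}e^\l\qquad(\l\in3\N,\ \l\to\infty).\label{eq:W2}
\end{gather}
In case (i) these follow from $\log(1+y)<y$ and Stirling's formula. Consider case (ii). For $\sigma>0$ we have $M(\sigma)=W(\sigma)\le e^{-\beta\sigma}$ by the inequality of arithmetic and geometric means. For $\sigma<0$ we have $M(\sigma)=\frac13(2+e^{-2\sigma})$. For $l\ge1$, the coefficients of $\frac{(-2\sigma)^l}{l!}$ on the two sides of \eqref{eq:W1} are then $\frac13$ and $3^{-l}\prod_{j<l}(1+\frac j\a)\ge\frac13$, with strict inequality for $l\ge3$. This proves \eqref{eq:W1}.

Next, $\phi(v):=W(iv)+i\beta v-1$ satisfies $\re\phi\le0$ and $\phi'(v)=\frac{2i}3(1-e^{-iv})^2$. As in \eqref{eq:parts}, the range $|v|\ge K\l^{-\frac13}$ contributes $O(K^{-2}\l^{-\frac13})$ to $\int e^{\l\phi}$. Hence $\l^{\frac13}\int_{-\pi}^\pi e^{\l\phi}\to\int_\R e^{-2iy^3/9}dy\ne0$, which is \eqref{eq:W2}.

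\emph{Step 2: the weight.} Fix $k\in\N$ with $2k\e\ge R+\a+1$, and put $\chi(z):=(1-\cosh^{2k}\frac z2)^k$. This is a Laurent polynomial in $q$. Choose large integers $d_1<d_2<\cdots$ with $d_{j-1}^{\a+1}=o(\log d_j)$, and set $\p_j:=\frac\a{\beta d_j}$. Choose $\l_j\in3\N$ with $\l_j=\p_j^{-\a}-(S+\e)\log d_j+O(1)$. We define $f$ by
\begin{equation}\label{eq:example}
\Phi_f(z)=\frac1{\Gamma(\a)}\sum_{m\ge1}m^{\a-1}e^{-mz}+\chi(z)\sum_{j\ge1}\l_jW\big(d_j(z-\p_j)\big).
\end{equation}
The right-hand side is a power series $\sum_{m\ge1}\gamma(m)q^m$ with $\gamma$ real and $\sum_{m\le x}|\gamma(m)|\ll x^\a$. So $f(m)=\sum_{l\mid m}\frac{\mu(l)}l\gamma(\frac ml)$ is a weight. The first summand of \eqref{eq:example} is a polylogarithm, equal to $z^{-\a}$ plus a function holomorphic on $|\im z|<2\pi$. For small $z=\p+it$, the second is $O(|z|^{2k}\p^{-\a})$. Hence \cA R holds and $\Phi_f(\p)=\p^{-\a}+O(1)$. Also, for a small fixed $\eta>0$, we have $\Delta_f(\p,t)\gg\p^{-\a}$ if $\p\le|t|\le\eta$.

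\emph{Step 3: \cM S holds.} Let $\eta\le t\le\pi$, and define $j$ by $\sqrt{d_j}\le\frac1\p<\sqrt{d_{j+1}}$. All terms of \eqref{eq:example} other than the $j$-th contribute $O(d_{j-1}^\a)=o(\log\frac1\p)$ in total. Put $\sigma:=d_j(\p-\p_j)$, so that $1+\frac{\beta\sigma}\a=\frac\p{\p_j}$. We have $|W(\sigma+iv)|\ll M(\sigma)$ and
\[
\chi(it)\ge0,\qquad1-\chi(it)\gg|t-\pi|^{2k},\qquad\chi(\p+it)-\chi(it)\ll\p(\p+|t-\pi|)^{2k-1}.
\]
So the $j$-th term has real part at most $(1+O(\p^{2k}))\l_jM(\sigma)=\l_jM(\sigma)+O(1)$. Let $\d>0$ be small. If $|\frac\p{\p_j}-1|\le\d$, then \eqref{eq:W1} gives
\[
\l_jM(\sigma)\le\l_j\left(\tfrac{\p_j}\p\right)^\a\le\p^{-\a}-\left(S+\tfrac\e2\right)\log\tfrac1\p.
\]
Otherwise $\l_jM(\sigma)\le(1-\d')\p^{-\a}$ for some $\d'>0$, since $M(\sigma)(1+\frac{\beta\sigma}\a)^\a$ tends to $0$ at both ends of its domain. This proves \cM S.

\emph{Step 4: \cE R fails.} Let $\p=\p_j$ and $\Psi(t):=\Phi_f(\p+it)-\l_jW(id_jt)$. For $|t-\pi|\le\p^\e$ we have $\Psi,\Psi'=o(\log\frac1\p)$, by the choice of $k$ and of the $d_j$. Choose $\ell\in\frac{2\pi}{d_j}\N$ with $\frac12\p^\e\le\ell\le\p^\e$, and put
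\[
\psi(t):=\left(1-\tfrac{|t-\pi|}\ell\right)_+e^{-\Psi(t)}e^{i\beta\l_jd_jt}\qquad(0\le t\le2\pi).
\]
The product of the first two factors and its derivative are $O(\p^{-2\e})$. So the sum of the moduli of the Fourier coefficients of $\psi$ is $O(\p^{-2\e})$. If \cE R held, then Proposition \ref{P:converse} would give
\[
\int_0^{2\pi}G_f(\p+it)\psi(t)dt\ll\p^{R+1+\frac\a2-2\e}G_f(\p).
\]
On the other hand, the Fourier coefficients of the first factor of $\psi$ vanish at the nonzero multiples of $d_j$. Therefore this integral is $\frac\ell{2\pi}$ times the integral in \eqref{eq:W2} with $\l=\l_j$, and its modulus is $\asymp\p^{S+2\e+\a\nu}G_f(\p)$. This contradicts the choice of $S$.
\end{proof}

\section{Proof of Theorem \ref{T:signs} and examples}\label{S:ex}

\subsection{Proof of Theorem \ref{T:signs}}

Let $h:=1-f\ge0$. Then $\sum_{m\le x}h(m)\le\eta x+O(1)$ for some $\eta<\frac12$, so $f$ is a weight of order $1$. We claim that
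\begin{equation}\label{eq:all}
\Delta_f(\p,t)\gg\p^{-1}\min\left\{1,t^2\p^{-2}\right\}\qquad(|t|\le\pi).
\end{equation}
For $|t|\ge K\p$ this is Lemma \ref{L:perturb} with $g=1$. Let $t=v\p$ with $|v|\le K$. The function
\[
Y(y):=\log\left(1+\frac{\min\{1,v^2y^2\}}{\sinh^2y}\right)
\]
is decreasing and at most $v^2$, and $w_m\le\frac12Y(\frac{m\p}2)$. Put $J:=\int_0^\infty Y(y)dy$. Partial summation gives $\Delta_h\le\frac{\eta J}\p+O(v^2)$, while $\p\Delta_1=\zeta(2)\frac{v^2}{1+v^2}+o(1)v^2$ by Lemma \ref{L:first}~(1). So it suffices to show that $J\le2\zeta(2)\frac{v^2}{1+v^2}$. This follows from
\begin{alignat*}{2}
J&\le v^2\int_0^\infty\frac{y^2\,dy}{\sinh^2y}=\zeta(2)v^2&&(v^2\le1),\\
J&\le\log2+2\int_{1/2}^\infty\log\coth y\,dy\le\log2+\frac{\pi^2}{4e}<\zeta(2)\qquad&&(1\le v^2\le3),\\
J&\le2\int_0^\infty\log\coth y\,dy=\frac32\zeta(2)&&(v^2\ge3).
\end{alignat*}

Letting $t\to0$ in \eqref{eq:all} gives $\Phi_f''(\p)\gg\p^{-3}$. So for large $n$ the equation $-\Phi_f'(\p)=n$ has a unique small solution. By \eqref{eq:triv} and Cauchy's estimates, $\Phi_f^{(l)}(\p+it)\ll\p^{-1-l}$. With $t=y/\sqrt{\Phi_f''(\p)}$, Taylor's formula therefore gives $e^{int}G_f(\p+it)/G_f(\p)\to e^{-y^2/2}$ for fixed $y$. By \eqref{eq:all}, the convergence is dominated on $|t|\le\p$, and the rest of \eqref{eq:Cauchy} is negligible. The asymptotic formula follows.

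In the example, $G_f(\p)\to\infty$ by \eqref{eq:abel}. Since $\log\coth$ is convex and decreases to $0$,
\[
\Delta_f(\p,\pi)=-\sum_{l\ge0}(-1)^l\log\coth\frac{(2l+1)\p}2\le-\frac12\log\coth\frac\p2\to-\infty.
\]
Thus \eqref{eq:sign} fails.\qed

\subsection{Polynomial parts with periodic signs}\label{ss:poly}

\begin{cor}
Let $G_f$ be a finite product of factors $\prod_{k\ge1}(1\pm q^{U(k)})^{-\chi(k)}$, where each $U$ is a nonconstant polynomial with $U(\N)\subset\N$ and each $\chi:\N\to\R$ is periodic. Let $\frac1\a$ be the least degree that occurs. Then $f$ is a tame weight. If $\k_f^*>0$, then the formula of Theorem \ref{T:several} holds for every $R$.
\end{cor}

\begin{proof}
We may assume that all signs are negative, as $1+y=\frac{1-y^2}{1-y}$. Tame weights form a vector space containing all weights of smaller order. For tameness it therefore suffices to treat one polynomial, of degree $\frac1\a$, and after splitting $k$ into residue classes we may take $\chi=1$. Then (T1) holds by periodicity if $\th$ has finite order. Otherwise $\omega_f(\th)=0$ by Weyl's equidistribution theorem. Property (T2) follows from this form of Weyl's inequality \cite[Proposition 4.3]{GT}: if $V$ is a real polynomial of degree $d$ and $|\sum_{k\le N}e^{2\pi iV(k)}|\ge\e N$, then some positive integer $l\ll_{\e,d}1$ times the leading coefficient of $V$ lies within $O_{\e,d}(N^{-d})$ of an integer.

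Dominant points have finite order. For such $\th$, the Mellin transform of $\Phi_f(z+i\th)$ is a finite linear combination of products of $\Gamma(s)$, a series $\sum j^{-s-1}$ over a residue class, and a series $\sum U(k)^{-s}$ over a residue class. These series continue meromorphically to $\C$, with real poles and polynomial growth in vertical strips (see \cite{MW}). Shifting the line in the Mellin inversion formula gives \eqref{eq:ray}, and Lemma \ref{L:tame}~(1) identifies the leading term.
\end{proof}

\subsection{Dirichlet series alone do not suffice}

One might hope to replace $f\ge0$ by hypotheses like (P2) and (P3) on the twists of $L_f$ by roots of unity. This is not possible.

\begin{prop}
There is a weight $f:\N\to\Z$ of order $1$ such that $p_f(n)$ changes sign infinitely often, although for each $\th$ of finite order the series $\sum_m(f(m)-1)e^{-im\th}m^{-s}$ continues to an entire function of polynomial growth in vertical strips.
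\end{prop}

\begin{proof}
Let $d_j:=j!$ and $N_j:=(2^jj!)^j$, and define $f$ by
\[
\sum_{m\ge1}(f(m)-1)q^m=10\sum_{j\ge2}2^{-j}N_jq^{N_j}\left(1-q^{d_j}\right)^j.
\]
The $j$-th block has total mass $10N_j$, so $f$ is a weight of order $1$. Fix $l\in\N$. For large $j$ we have $d_j\th=0$, and the block contributes to the series $10\cdot2^{-j}N_j$ times a $j$-th difference of $x^{-s}$ with step $d_j\le\sqrt{N_j}$. For $\re s\ge-l$ this is $\ll_l(1+|s|)^lN_j^{1-\re s-l/2}$, which gives the continuation. In particular $\Phi_f(\p)\sim\frac{\zeta(2)}\p$.

Now take $\p=\frac1{N_j}$ and $t=\frac\pi{d_j}$. Then $q^{N_j}=\frac1e$ and $q^{d_j}=-e^{-d_j/N_j}$, so the $j$-th block is nonnegative at all powers of $q$. It contributes at least $(\frac{10}e-o(1))N_j$ to $\Phi_f(\p+it)$. The other blocks contribute $o(N_j)$, and $|\Phi_1(\p+it)|\le\zeta(2)N_j$. Since $\frac{10}e>2\zeta(2)$, \eqref{eq:sign} fails.
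\end{proof}

\section{Open problems}\label{S:open}

\begin{enumerate}
\item For $\a>\frac12$ we have only shown that the best constant in Theorem \ref{T:main}~(2) lies between $1$ and $1+\frac\a6$. What is its value? Does it change if $f$ is required to be integer-valued?
\item Theorem \ref{T:several} says nothing about tame weights with $\k_f^*=0$, such as $f=-1$. What is the size of $p_f(n)$ in this case?
\end{enumerate}

\end{document}
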